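# A short proof of the product formula for the quartic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallnäs and Langmann proved a product formula with an Airy kernel for the eigenfunctions of the even quartic oscillator. We give a one-page proof of their theorem, including its exact constant. When the contour in Airy's integral is placed on the line Re ζ = y, the integral in the formula becomes exactly the normalising function at y times a Gaussian average in the plane. Letting y → ∞ then identifies it.

## 1. The theorem and earlier work

Let $a\in\mathbb R$ and $\lambda>0$. Consider the eigenvalue problem

$$
-\psi''+\Big(ax^2+\frac\lambda2x^4\Big)\psi=E\psi,\qquad \lim_{x\to\pm\infty}\psi(x)=0. \tag{1}
$$

As in [HL], normalise its eigenfunctions $\psi_0,\psi_1,\dots$ by

$$
\psi_k(x)\sim x^{-1}\exp\Big(-\frac{(\lambda/2)^{1/2}}{3}x^3-\frac{a}{2(\lambda/2)^{1/2}}\,x\Big),\qquad x\to+\infty. \tag{2}
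$$

Here $\sim$ means that the ratio tends to 1. It is classical that this normalisation is possible [HS].

**Theorem** (Hallnäs–Langmann [HL, Theorem 1]). *Put*

$$
K_{a,\lambda}(x,y,z)=\lambda^{1/3}\exp\big((\lambda/2)^{1/2}xyz\big)\operatorname{Ai}\Big(\frac{\lambda^{1/3}}2(x^2+y^2+z^2)+\frac a{\lambda^{2/3}}\Big).
$$

*For all $a\in\mathbb R$, $\lambda>0$, $k\ge0$ and $x,y\in\mathbb R$,*

$$
\psi_k(x)\psi_k(y)=\int_{\mathbb R}\psi_k(z)K_{a,\lambda}(x,y,z)\,dz. \tag{3}
$$

*If $a>\lambda^{2/3}a_1$, where $a_1=-2.338\ldots$ is the largest zero of $\operatorname{Ai}$, then $K_{a,\lambda}>0$ on $\mathbb R^3$.*

**Earlier work.** As recorded in a note added to [HL], Truong [T1, T2] obtained the formula in 1974–75 up to a constant depending on $k$. Kazakov and Slavyanov [KS] found an integral equation closely related to the case of even $k$ and $x=0$.

The only proof of the full statement that I know is the one in [HL]. It first shows that the integral in (3) is an eigenfunction, and hence equals $c_k\psi_k(x)\psi_k(y)$. It then proves $c_k=1$ by separate asymptotic analyses at $x=0$ for even and odd $k$. These rest on Aspnes' evaluation [A] of an Airy integral.

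Ganor [G] recently rediscovered the integral operators that arise at $x=0$. For even $k$ he recovers the constant by an informal Laplace approximation, observing that the kernel is sharply peaked at $z=0$ [G, §2.1]. A related remark on Watson's lemma appears in [HL, §4].

**What is new.** The contribution of this note is a simpler proof, based on the exact identity (6) below. It gives the asymptotics of the integral in (3) for every $x$ and every bounded continuous function $\psi$. The factorisation and its constant therefore come from a single limit.

Step 1 of the proof is the usual kernel argument, also used in [HL]. The choice of contour in Step 2 adapts the classical derivation of the asymptotics of $\operatorname{Ai}$ (see [H, §7.6] and [D, 9.5.7]).

**What is assumed.** Besides elementary calculus, we use Airy's equation $\operatorname{Ai}''(s)=s\operatorname{Ai}(s)$ and the defining integral

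$$
\operatorname{Ai}(s)=\frac1{2\pi}\int_{\mathbb R}\exp\Big(\frac{(c+it)^3}{3}-s(c+it)\Big)\,dt,\qquad s\in\mathbb R. \tag{4}
$$

Formula (4) holds for every $c>0$ [H, §7.6]. It is the usual contour integral [D, 9.5.4], taken along a vertical line. Its integrand has modulus $\exp(c^3/3-cs-ct^2)$. No result of [HL] is used.

## 2. Proof of the theorem

Positivity is immediate: the argument of $\operatorname{Ai}$ in the kernel is at least $a/\lambda^{2/3}$, and $\operatorname{Ai}>0$ on $(a_1,\infty)$.

To prove (3), we first rescale. Put $\sigma=(\lambda/8)^{1/6}$ and $b=a/\lambda^{2/3}$, and write $\psi_k(x)=\sigma\psi(\sigma x)$. Then $\psi$ satisfies (1) and (2) with $(a,\lambda)$ replaced by $(4b,8)$, and with a rescaled eigenvalue that we again call $E$. Also,

$$
K_{a,\lambda}(x,y,z)=\sigma^2K_{4b,8}(\sigma x,\sigma y,\sigma z).
$$

So it suffices to prove (3) for $\psi$ and $K=K_{4b,8}$. Explicitly, $\psi$ is bounded and

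$$
\begin{aligned}
\psi''&=(V-E)\psi, &\qquad V(y)&=4y^4+4by^2,\\
\psi(y)&\sim\omega(y)\quad(y\to+\infty), & \omega(y)&=y^{-1}e^{-\frac23y^3-by},\\
K&=2e^{2xyz}\operatorname{Ai}(s), & s&=x^2+y^2+z^2+b.
\end{aligned}
$$

Fix $x\in\mathbb R$ and define

$$
F(y)=\int_{\mathbb R}\psi(z)K(x,y,z)\,dz .
$$

We must show that $F=\psi(x)\,\psi$.

**Step 1: $F$ solves the same equation as $\psi$.** Differentiating twice and using Airy's equation gives

$$
K_{yy}-V(y)K=2e^{2xyz}\Big[4(x^2y^2+y^2z^2+z^2x^2)\operatorname{Ai}(s)+(8xyz+2)\operatorname{Ai}'(s)\Big].
$$

Both $K$ and the right side are symmetric in $y$ and $z$. Hence

$$
K_{yy}-V(y)K=K_{zz}-V(z)K. \tag{5}
$$

Formula (4) with $c=1$ gives $|\operatorname{Ai}^{(j)}(s)|\le C_je^{-s}$ for all real $s$ and $j\ge 0$. So $K$ and each of its partial derivatives are $O(e^{-z^2/2})$, locally uniformly in $y$. Since $\psi$ is bounded, $\psi''=(V-E)\psi$ grows at most polynomially, and so does $\psi'$. We may therefore differentiate under the integral, apply (5), and integrate by parts twice with no boundary terms:

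$$
F''-V(y)F=\int_{\mathbb R}\psi\,\big(K_{zz}-V(z)K\big)\,dz=\int_{\mathbb R}(\psi''-V\psi)\,K\,dz=-EF.
$$

**Step 2: $F(y)/\omega(y)\to\psi(x)$ as $y\to+\infty$.** For $y>0$, take $c=y$ in (4). The total exponent in the resulting integral for $K$ is

$$
\begin{aligned}
&2xyz+\frac{(y+it)^3}3-(x^2+y^2+z^2+b)(y+it)\\
&\qquad=-\frac23y^3-by-y\big((z-x)^2+t^2\big)-it\Big(\frac{t^2}3+x^2+z^2+b\Big).
\end{aligned}
$$

Consequently

$$
\boxed{\ \frac{F(y)}{\omega(y)}=\frac y\pi\iint_{\mathbb R^2}e^{-y((z-x)^2+t^2)}\,g(z,t)\,dt\,dz\ } \tag{6}
$$

where

$$
g(z,t)=\psi(z)\,e^{-it(t^2/3+x^2+z^2+b)}.
$$

The function $g$ is bounded, continuous and independent of $y$. Substitute $z=x+u/\sqrt y$ and $t=v/\sqrt y$. By dominated convergence,

$$
\frac{F(y)}{\omega(y)}=\frac1\pi\iint_{\mathbb R^2}e^{-u^2-v^2}\,g\Big(x+\frac u{\sqrt y},\frac v{\sqrt y}\Big)\,du\,dv\ \longrightarrow\ g(x,0)=\psi(x). \tag{7}
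$$

**Step 3: conclusion.** By Step 1, the Wronskian $W=F'\psi-F\psi'$ is constant. For large $y$ we have $\psi(y)\neq0$ and $(F/\psi)'=W/\psi^2$. By Step 2, $F/\psi$ has the finite limit $\psi(x)$. Since $\psi^{-2}\sim\omega^{-2}\to+\infty$, this forces $W=0$.

Thus $F(y)=\psi(x)\psi(y)$ for large $y$. Both sides solve the same linear differential equation on $\mathbb R$, so they agree for all $y$. ∎

## 3. Comparison with the original proof

| Ingredient in [HL] | In the proof above |
|---|---|
| Kernel identity, by separation of variables (§2) | The same identity, by direct differentiation |
| Derivative bounds, by polar coordinates, induction and Airy asymptotics (Appendix B) | Formula (4) with $c=1$ |
| Decay of the integral at $\pm\infty$, and simplicity of the spectrum | One Wronskian |
| Separate computations of $c_{2m}$ and $c_{2m+1}$, each with iterated integrals and a remainder estimate | The single limit (7) |
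| Aspnes' formula $\int_0^\infty \operatorname{Ai}(t+x)t^{-1/2}dt=2^{2/3}\pi\operatorname{Ai}^2(2^{-2/3}x)$ | Not needed |
| Asymptotic expansions of $\int_0^\infty\operatorname{Ai}(t+x)t^{n-1/2}dt$, by induction and termwise differentiation in complex sectors (Appendix A) | Not needed |

The proof uses neither the parity of the eigenfunctions nor any asymptotic expansion of $\operatorname{Ai}$. It also explains why the constant in (3) is 1 for every $k$: that constant is the total mass of the Gaussian in (6).

## 4. A complement: arbitrary energies

This section is not needed for the theorem. Because the proof uses no spectral theory, it extends to energies that are not eigenvalues. We keep the notation $V$, $\omega$, $K$ of §2. For every $E\in\mathbb C$, the equation $f''=(V-E)f$ has a solution $\psi_E$ with $\psi_E\sim\omega$ at $+\infty$ [HS].

**Proposition.** *Let $E\in\mathbb C$, and let $\varphi$ be any solution of $\varphi''=(V-E)\varphi$. Then*

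$$
\varphi(x)\psi_E(y)=\int_{\mathbb R}\varphi(z)K(x,y,z)\,dz\qquad\text{whenever } y>|x|.
$$

*Proof.* Fix $x$ and call the integral $F(y)$. Two estimates take the place of boundedness.

First, for each $\varepsilon>0$,

$$
|\varphi(z)|+|\varphi'(z)|\le C_\varepsilon\exp\big(\tfrac23|z|^3+(b+\varepsilon)|z|\big). \tag{8}
$$

To see this, put $p=2z^2+b+\varepsilon/2$. For large positive $z$ we have $|V-E|\le p^2$, so $N=p^2|\varphi|^2+|\varphi'|^2$ satisfies $N'\le2(p+p'/p)N$. Integrating gives (8) for $z\geq0$. The case $z\le0$ follows because $V$ is even.

Second, (4) gives $|\operatorname{Ai}^{(j)}(s)|\le C_jc^je^{c^3/3-cs}$ for $c\ge1$. Taking $c=|z|\ge1$, we obtain for $y>|x|$

$$
|K|\le C\exp\big(-\tfrac23|z|^3-b|z|-(y-|x|)^2|z|\big), \tag{9}
$$

with an absolute constant $C$. The derivatives of $K$ of order at most two obey the same bound with an extra factor $O(z^4)$, locally uniformly in $y$. Together with (8) for small $\varepsilon$, these bounds justify Step 1 on the interval $y>|x|$.

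For Step 2, split the integral at $|z|=y$. By (9), and (8) with $\varepsilon=1$, the part with $|z|>y$ is

$$
O\big(e^{\,y-y(y-|x|)^2}\big)=o(\omega(y)).
$$

To the other part apply (6) and (7), with $\psi(z)$ replaced by $\varphi(z)\mathbf 1_{|z|\le y}$. Only the domination needs checking. For $|z|\le10|x|$ the function $\varphi$ is bounded. For $10|x|<|z|\le y$ we have

$$
|z|^3\le yz^2\le\tfrac54\,y(z-x)^2=\tfrac54u^2,
$$

so (8) gives $|\varphi(z)|\le Ce^{3|z|^3/4}\le Ce^{15u^2/16}$. The integrand in (7) is thus dominated by $Ce^{-u^2/16-v^2}$, and $F(y)/\omega(y)\to\varphi(x)$.

Step 3, applied to $F$ and $\psi_E$ on $(|x|,\infty)$, completes the proof. ∎
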